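\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\PT}{\operatorname{PT}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}

\begin{document}

\title{Entropy and curvature of almost Ptolemy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a geodesic space which satisfies the Ptolemy inequality up to a
small error is almost $\CAT(0)$, unless its covering numbers are exponentially
large in a negative power of that error. It follows that a geodesic space
satisfying the spherical Ptolemy inequality is $\CAT(\ka)$ if its local metric
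entropy is $o(r^{-2})$, and that the asymptotic cones of a geodesic Ptolemy
space with a metrically proper, cobounded group action are $\CAT(0)$. We also
characterize locally compact $\CAT(\ka)$ spaces, $\ka>0$, by the spherical
Ptolemy inequality and local uniqueness of geodesics.
\end{abstract}

\section{Introduction}

\subsection{Statement of Results}

For $\ka>0$ put
$$\si_\ka(r)=\frac{2}{\sqrt\ka}\,\sin\frac{\sqrt\ka\, r}{2},
\qquad D_\ka=\frac{\pi}{\sqrt\ka},$$
and let $\si_0(r)=r$, $D_0=\infty$. Given $\ka,\eta\ge0$, we say that a subset
$B$ of a metric space satisfies $\PT(\ka,\eta)$ if
\begin{equation}\label{eq:pt}
\si_\ka(|xy|)\,\si_\ka(|uv|)\;\le\;\si_\ka(|xu|)\,\si_\ka(|yv|)
+\si_\ka(|xv|)\,\si_\ka(|yu|)+\eta
\end{equation}
whenever $x,y,u,v\in B$ and $|xu|+|uy|+|yv|+|vx|<2D_\ka$. We refer to $xy$ and
$uv$ as the {\em diagonals} in (\ref{eq:pt}). The condition $\PT(0,0)$ defines
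Ptolemy spaces, and $\PT_\ka:=\PT(\ka,0)$ is the spherical Ptolemy inequality.
It holds in every $\CAT(\ka)$ space.

Foertsch and Schroeder \cite{FS2} asked whether proper geodesic Ptolemy spaces
are $\CAT(0)$, and Miao and Schroeder \cite[Remark 3.2]{MS} posed the
corresponding problem for all curvature bounds. Xu \cite{X} has recently settled
it for $\ka\le0$. In particular, locally compact geodesic Ptolemy spaces are
$\CAT(0)$. Without compactness this is false \cite{FLS}. As compactness is lost
in tangent cones and asymptotic cones, one cannot simply pass to a limit to
treat $\ka>0$, or spaces which are Ptolemy or compact only up to an error.
These are the cases we consider.

Let $B(o,r)$ denote the closed ball of radius $r$ around $o$. Let
$N(B,r)\le\infty$ be the least number of sets of diameter at most $r$ which
cover $B$. A geodesic triangle is {\em $\CAT(0)$ up to $\ep$} if the distance of
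any two of its points exceeds the distance of their Euclidean comparison points
by at most $\ep$.

\begin{theorem}\label{thm:main}
For every $\ep>0$ there is $\delta>0$ with the following property. Let $X$ be a
geodesic space, let $B=B(o,10)\subset X$ satisfy $\PT(\ka,\eta)$, and suppose
that $N=N(B,\delta)$ is finite with
$$(\ka+\sqrt\eta\,)\,\log (2N)\;\le\;\delta .$$
Then all geodesic triangles with vertices in $B(o,1)$ are $\CAT(0)$ up to $\ep$.
\end{theorem}

The covering number is needed at one scale only, and it may be as large as
$\frac12\exp(\delta/(\ka+\sqrt\eta))$. For $\ka=\eta=0$ any finite value is
allowed. So in a geodesic Ptolemy space the failure of $\CAT(0)$ comparison is
controlled by the Kuratowski measure of noncompactness.

At small scales we obtain the following result on the problem of Miao and
Schroeder.

\begin{theorem}\label{thm:sphere}
Let $\ka>0$ and let $X$ be a geodesic $\PT_\ka$ space. Suppose that each point
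has a neighborhood $U$ with one of the following properties.

(a) $\liminf_{r\to0}\; r^2\log N(U,r)=0$.

(b) $U$ is compact, and the pairs which are joined by only one geodesic of $X$
are dense in $U\times U$.

\noindent Then $X$ is $\CAT(\ka)$.
\end{theorem}

Condition (a) allows infinite dimension. It holds, for instance, in every
Lipschitz image of a Hilbert cube $\prod_j[0,j^{-a}]\subset\ell^2$ with $a>1$.
Condition (b) holds in every locally compact space whose geodesics do not
branch. It also gives a characterization in which no size condition appears.

\begin{corollary}\label{cor:char}
Let $\ka>0$. A locally compact geodesic space is $\CAT(\ka)$ if and only if it
satisfies $\PT_\ka$ and is locally uniquely geodesic.
\end{corollary}

We turn to large scales. Call an isometric action {\em metrically proper} if
for each ball $B$ only finitely many group elements $g$ satisfy
$gB\cap B\ne\emptyset$. Call it {\em cobounded} if the translates of some ball
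cover the space. A map is {\em roughly isometric} if it changes distances by a
bounded amount.

\begin{corollary}\label{cor:cones}
All asymptotic cones of a geodesic space $X$ are $\CAT(0)$ in each of the
following cases.

(1) $X$ is Ptolemy and admits a metrically proper, cobounded isometric action of
some group. Here $X$ need not be locally compact.

(2) $X$ admits a roughly isometric map to a Ptolemy space, and for some $\rho>0$
one has $\sup_{o}\log N(B(o,R),\rho)=o(\sqrt R)$ as $R\to\infty$.
\end{corollary}

The paper does not decide whether local compactness alone suffices in Theorem
\ref{thm:sphere}. It shows that a counterexample must have a point near which
the entropy is at least $c\,r^{-2}$ for all small $r$, and near which there are
open sets of pairs joined by several geodesics.

\subsection{Outline of the main ideas, entropy versus compactness}

By a theorem of Xu, quoted below as Theorem \ref{thm:xu}, it suffices to show
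that approximate midpoints of two points $x,y$ are close to each other. Suppose
that two of them, $u$ and $v$, are far apart. Push $u$ and $v$ slightly towards
$x$ and take a midpoint $p$ of the new pair. Then $p$ is an approximate midpoint
of $u$ and $v$, and yet it is far from every geodesic between $u$ and $v$. This
is the argument by which Foertsch, Lytchak and Schroeder \cite{FLS} proved
uniqueness of geodesics; see also \cite[Section 2]{FS2} and the quantitative
form in \cite[Lemma 2.4]{X}. They let the push tend to zero and contradict
compactness. If the Ptolemy inequality has an error, the push has to be larger
than that error, and there is no contradiction.

We continue by starting a random walk at $p$. At each step a fair coin decides
whether we move a short distance towards $u$ or towards $v$. The walk approaches
the set $W$ of points lying almost between $u$ and $v$. On the other hand, the
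Ptolemy inequality shows that the distance to any fixed point $q$ hardly
decreases on average. This averaging of two moves is the main step in
\cite[Proposition 2.2]{X}, where it is used in a maximum principle.

The new ingredient is concentration. The sum of the squared step lengths is
small, so the probability that the walk ends near a given $q\in W$ is
exponentially small. Since the walk ends in $W$ with probability at least
$1/2$, exponentially many small sets are needed to cover $W$.

Section \ref{sec:convexity} treats a single step, and Section \ref{sec:walk} the
whole walk. The counting is done in Section \ref{sec:midpoints}. In Section
\ref{sec:angles} we recover the bound $\ka$ from $\CAT(0)$ tangent cones.

\subsection{Motivation and outlook}

The Ptolemy inequality is the M\"obius invariant form of the triangle inequality,
and it holds on the boundary of every $\CAT(-1)$ space \cite{FS1}. The condition
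$\PT_\ka$ is the Ptolemy inequality for the chordal distance $\si_\ka(|xy|)$, for
which geodesics are arcs of circles in the sense of \cite{FS2}. When $\ka=0$
these circles all pass through the point at infinity. When $\ka>0$ there is no
such common point, and distance functions need not be convex. When $\ka<0$ the
analogous inequality forces approximate midpoints to converge \cite{X}. Thus the
sign of $\ka$ decides how much convexity is available.

On the group side, the actions studied in \cite{FS2} are proper and cocompact.
By \cite{X} the groups in question are therefore $\CAT(0)$ groups. Corollary
\ref{cor:cones} shows what survives when compactness, or the inequality itself,
is only known up to a bounded error.

\section{Convexity}\label{sec:convexity}

In Sections \ref{sec:convexity}--\ref{sec:midpoints} the space $X$ is geodesic,
$0\le\ka\le1/100$, and $\si=\si_\ka$. For $0\le r\le12$ and $0\le s\le1$ we have
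\begin{equation}\label{eq:sigma}
\tfrac12\le\si'(r)\le1,\qquad r-\tfrac{\ka r^3}{24}\le\si(r)\le r,\qquad
\si(2s)\ge2(1-s^2)\si(s).
\end{equation}
In a set of diameter at most $12$ the restriction on the perimeter in
(\ref{eq:pt}) is void, and by (\ref{eq:sigma})
\begin{equation}\label{eq:flat}
\PT(\ka,\eta)\quad\mbox{implies}\quad\PT(0,\eta+2000\ka).
\end{equation}
The {\em excess} of $p$ with respect to $x,y$ is
$$e_{xy}(p)=|xp|+|py|-|xy|\ge0 .$$
We write $e(p)$ if the pair is understood. The following lemma says that a step
towards $x$ or $y$ lowers the excess. It also says that distance functions are
almost convex along the broken path formed by the two steps, with an error
controlled by the drop in excess.

\begin{lemma}\label{lem:step}
Let $|xy|=2$ and let $B(x,4)$ satisfy $\PT(\ka,\eta)$. Suppose that
$|xp|,|yp|\in[\frac12,2]$, $0<s\le\frac12$ and $\eta\le s\,e(p)/8$. Let $p^-$ and
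$p^+$ be points at distance $s$ from $p$ on geodesics from $p$ to $x$ and to $y$,
respectively. Put $\De^\pm=e(p)-e(p^\pm)$. Then

(1) $\De^\pm\ge s\,e(p)/16$.

(2) For every $q\in B(x,4)$ the function $g=\si(|q\,\cdot\,|)$ satisfies
$$\frac{g(p^-)+g(p^+)}2\;\ge\;g(p)-6s^2-\frac8s\min\{\De^-,\De^+\}.$$
\end{lemma}

\begin{proof}
Put $a=|xp|$, $b=|yp|$ and $\ell=2s-|p^-p^+|\ge0$. Then
$$b+s-\De^-=|p^-y|\le|p^-p^+|+b-s,$$
so $\De^-\ge\ell$. Likewise $\De^+\ge\ell$.

(1) Inequality (\ref{eq:pt}) with diagonals $xp$ and $p^-y$ reads
$$\si(a)\si(b+s-\De^-)\le\si(a-s)\si(b)+\si(s)\si(2)+\eta .$$
The addition formula for the sine gives
$$\si(a)\si(b+s)=\si(a-s)\si(b)+\si(s)\si(a+b).$$
Subtracting, and using $a+b=2+e(p)$ and (\ref{eq:sigma}), we obtain
$$2\De^-\ge s\,e(p)/4-\eta\ge s\,e(p)/8 .$$
The same computation applies to $\De^+$.

(2) Inequality (\ref{eq:pt}) with diagonals $p^-p^+$ and $pq$ reads
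$$\si(2s-\ell)\,g(p)\le\si(s)\big(g(p^-)+g(p^+)\big)+\eta .$$
By (\ref{eq:sigma}) we have $\si(2s-\ell)\ge2(1-s^2)\si(s)-\ell$ and
$2\si(s)\ge s$. Also $g(p)\le6$. Therefore
$$\frac{g(p^-)+g(p^+)}2\ge g(p)-6s^2-\frac{6\ell+\eta}{s}.$$
It remains to recall that $\ell\le\De^\pm$, and that $\eta\le2\De^\pm$ by (1).
\end{proof}

\section{Random walks}\label{sec:walk}

We use the following form of Azuma's inequality \cite{A}.

\begin{lemma}\label{lem:azuma}
Let $\xi_0,\dots,\xi_k$ be independent uniform signs, and let $b_n$ be a function
of $\xi_0,\dots,\xi_{n-1}$. Suppose that $\sum b_n^2\le V$ for every choice of
signs. Then for $t>0$
$$\Prob\Big(\sum \xi_nb_n\le-t\Big)\le\exp\Big(-\frac{t^2}{2V}\Big).$$
\end{lemma}

\begin{proof}
Let $h>0$. Average over $\xi_k,\xi_{k-1},\dots$ in turn and use
$\cosh r\le \exp(r^2/2)$. This shows that
$\exp(-h\sum\xi_nb_n-\frac{h^2}2\sum b_n^2)$ has mean at most $1$. Now apply
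Markov's inequality with $h=t/V$.
\end{proof}

\begin{proposition}\label{prop:walk}
Let $0<\tau\le\frac14$ and $c(\tau)=2^{-17}\tau^3$. Let $|xy|=2$, let $B(x,4)$
satisfy $\PT(\ka,\eta)$, and suppose that
$$0<\theta\le E\le c(\tau),\qquad \eta\le\theta^2,\qquad e(p)\le E,\qquad
\big||xp|-1\big|\le E .$$
Then there is a random point $P\in X$, taking finitely many values, with the
following properties.

(1) With probability at least $\frac12$ we have $e(P)\le\theta$ and
$\big||xP|-1\big|\le\tau$.

(2) For every $q\in B(x,4)$,
$$\Prob\big(|qP|\le|qp|-\tau\big)\;\le\;\exp(-c(\tau)/E).$$
\end{proposition}

\begin{proof}
Put $\la=128/\tau$ and $p_0=p$. Given $p_n$, write $e_n=e(p_n)$ and $a_n=|xp_n|$.
If $e_n\le\theta$ or $|a_n-1|>\tau$, we stop and set $P=p_n$. Otherwise we choose
points $p_n^\pm$ as in Lemma \ref{lem:step}, with step length
$$s_n=\la\sqrt{E\,e_n}.$$
We let $p_{n+1}$ be $p_n^+$ or $p_n^-$ according to a new independent uniform sign
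$\xi_n$.

The excess does not increase along the walk. Before the walk stops we thus have
$$|xp_n|,|yp_n|\in[\tfrac12,2],\qquad s_n\le\la E\le\tfrac12,\qquad
s_ne_n\ge\la\theta^2\ge8\eta .$$
Hence Lemma \ref{lem:step} applies, and
$$\De_n:=e_n-e_{n+1}\ge s_ne_n/16\ge\theta^2 .$$
In particular the number of steps is bounded. All sums below run over the steps
actually taken; when applying Lemma \ref{lem:azuma} we set the later coefficients
equal to zero.

Since $\De_n/\sqrt{e_n}\le2(\sqrt{e_n}-\sqrt{e_{n+1}})$, we have
$\sum\De_n/\sqrt{e_n}\le2\sqrt E$. So for every choice of signs
\begin{equation}\label{eq:sums}
\sum\frac{\De_n}{s_n}\le\frac2\la=\frac{\tau}{64},\qquad
\sum s_n^2\le16\sum\frac{s_n\De_n}{e_n}\le32\la E=:V .
\end{equation}
Note that $\tau^2/(32V)=c(\tau)/E\ge1$.

(1) If $\xi_n=-1$, then $a_{n+1}=a_n-s_n$. If $\xi_n=1$, then
$a_{n+1}=a_n+s_n-\De_n$. Therefore $|xP|-1$ differs from $\sum\xi_ns_n$ by at most
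$2E\le\tau/2$. By Lemma \ref{lem:azuma},
$$\Prob\big(\big||xP|-1\big|>\tau\big)\le2\exp\big(-\tau^2/(8V)\big)
\le2\exp(-4)<\tfrac12 .$$
Outside this event the walk has stopped because $e(P)\le\theta$.

(2) Let $g=\si(|q\,\cdot\,|)$ and $b_n=\frac12\big(g(p_n^+)-g(p_n^-)\big)$. Then
$|b_n|\le s_n$, and $b_n$ is determined before $\xi_n$ is chosen. Lemma
\ref{lem:step}(2) gives
$$g(p_{n+1})-g(p_n)\ge\xi_nb_n-6s_n^2-8\De_n/s_n .$$
We sum over $n$ and use (\ref{eq:sums}) and $6V\le\tau/8$ to get
$$g(P)-g(p)\ge\sum\xi_nb_n-\tau/4 .$$
If $|qP|\le|qp|-\tau$, the left side is at most $-\tau/2$, and so
$\sum\xi_nb_n\le-\tau/4$. By Lemma \ref{lem:azuma} this has probability at most
$\exp(-\tau^2/(32V))=\exp(-c(\tau)/E)$.
\end{proof}

\section{Approximate midpoints}\label{sec:midpoints}

We first adapt the computation of \cite[Section 4]{FLS} to an inequality with
errors.

\begin{lemma}\label{lem:far}
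For every $w\in(0,1]$ there are $K\ge1$ and $\theta_0>0$ such that the following
holds for $0<\theta\le\theta_0$. Let $|xy|=2$ and let $B(x,6)$ satisfy
$\PT(\ka,\eta)$ with $\ka,\eta\le\theta$. Suppose that
$$|xu|=|xv|\in[\tfrac78,\tfrac98],\qquad e_{xy}(u),\,e_{xy}(v)\le\theta,\qquad
l:=|uv|\ge w .$$
Then there is a point $p$ with $|up|,|vp|\le l/2+2K\theta$ such that
$$|pz|\ge w^2/20\qquad\mbox{for all $z$ with }e_{uv}(z)\le\theta .$$
\end{lemma}

\begin{proof}
Constants in the $O$-notation depend only on $w$. Put $a=|xu|$ and $s=K\theta$.
The number $K$ is chosen at the end, and we require $s\le w^2/100$. Let $u'$ and
$v'$ be at distance $s$ from $u$ and $v$ on geodesics to $x$. Let $l'=|u'v'|$ and
let $p$ be a midpoint of $u'$ and $v'$. Then $|l'-l|\le2s$, and hence
$|up|,|vp|\le l/2+2s$.

Fix $z$ with $e_{uv}(z)\le\theta$ and put $\varphi=|pz|$. All these points lie in
$B(x,6)$. By (\ref{eq:flat}) they satisfy the ordinary Ptolemy inequality up to
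$O(\theta)$. With diagonals $uv$ and $yz$ this gives
$$l\,|yz|\le(2-a+\theta)(l+\theta)+O(\theta).$$
Thus $|xz|\ge2-|yz|\ge a-O(\theta)$. With diagonals $u'v'$ and $xz$ it gives
$$l'\,|xz|\le(a-s)\big(|u'z|+|v'z|\big)+O(\theta),$$
and therefore
\begin{equation}\label{eq:gain}
|u'z|+|v'z|-l'\;\ge\;l's/a-O(\theta).
\end{equation}

Next put $\alpha=|u'z|-|uz|$ and $\beta=|up|-l'/2$. With diagonals $u'z$ and $up$
we get
$$(|uz|+\alpha)(l'/2+\beta)\le|uz|\,l'/2+s\varphi+O(\theta).$$
The triangle inequality shows that $|\alpha|,|\beta|\le s$ and
$\big||uz|-l'/2\big|\le\varphi+s$. Hence
$$\tfrac{l'}2(\alpha+\beta)\le2s\varphi+2s^2+O(\theta).$$
The same holds for the numbers $\tilde\alpha,\tilde\beta$ defined with $v,v'$ in
place of $u,u'$. Since $|up|+|vp|\ge l$ and $|uz|+|vz|\le l+\theta$, we have
$$\alpha+\beta+\tilde\alpha+\tilde\beta\ge|u'z|+|v'z|-l'-\theta .$$
Together with (\ref{eq:gain}) this yields
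$(l')^2s/(2a)\le4s\varphi+4s^2+O(\theta)$. As $a\le\frac98$,
$$\varphi\ge(l')^2/9-s-O(1/K).$$
For $K$ large the right side is at least $w^2/20$. Fix such a $K$ and take
$\theta_0=w^2/(100K)$.
\end{proof}

\begin{proposition}\label{prop:thin}
For every $w\in(0,1]$ there is $\delta>0$ with the following property. Let
$\gamma$ be a geodesic of length $2$ from $x$ to $y$, with midpoint $m$. Let
$B=B(x,6)$ satisfy $\PT(\ka,\eta)$, and assume one of the following.

(a) $N=N(B,\delta)$ is finite and $(\ka+\sqrt\eta)\log(2N)\le\delta$.

(b) $\eta=0$, $B$ is compact, and $\gamma$ is the only geodesic from $x$ to $y$.

\noindent Then every point $m'$ with $|xm'|,|ym'|\le1+\delta$ satisfies
$|mm'|<2w$.
\end{proposition}

\begin{proof}
Suppose that $|mm'|\ge2w$. We derive a contradiction if $\delta$ is small in terms
of $w$. In case (a) put
$$\theta=\delta/\log(2N),$$
so that $\ka+\sqrt\eta\le\theta\le2\delta$. In case (b) let $\theta\in(0,2\delta]$
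be arbitrary.

Apply Proposition \ref{prop:walk} to the starting point $m'$, with $E=2\delta$,
$\tau=w/8$ and $q=m$. The probability in (2) is at most $\exp(-1)<\frac12$. So
some value $v$ of $P$ satisfies
$$e_{xy}(v)\le\theta,\qquad\big||xv|-1\big|\le w/8,\qquad|mv|>2w-w/8 .$$
Let $u$ be the point of $\gamma$ with $|xu|=|xv|$. Then $l=|uv|$ satisfies
$w\le l\le\frac94$.

In case (b) let $\theta\to0$. By compactness we obtain a point $v$ of excess zero
and a different point $u\in\gamma$ with $|xu|=|xv|$. A geodesic from $x$ to $y$
through $v$ then differs from $\gamma$, contrary to the assumption.

In case (a) let $p$ be the point given by Lemma \ref{lem:far}, and put
$$W=\{z\in X\mid e_{uv}(z)\le\theta\}\;\subset\;B(u,2l)\;\subset\;B .$$
We apply Proposition \ref{prop:walk} a second time, now to the pair $u,v$ and the
starting point $p$, after multiplying the metric by $2/l$. The parameters are
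$$\ka'=\frac{\ka l^2}4,\quad\eta'=\frac{4\eta}{l^2},\quad
\theta'=\frac{2\theta}l,\quad E'=\frac{8K\theta}l,\quad\tau'=\frac{w^2}{100}.$$
They satisfy $\eta'\le(\theta')^2$ and $\theta'\le E'$. For small $\delta$ we also
have $\ka'\le1/100$ and $E'\le c(\tau')$. The two conditions on the starting point
follow from $|up|,|vp|\le l/2+2K\theta$.

Returning to the original metric, we obtain a random point $P$ which lies in $W$
with probability at least $\frac12$. Let $q\in W$. Then $|qp|\ge w^2/20$, while
$\tau'l/2\le w^2/80$. If $\delta\le w^2/40$, part (2) of the proposition shows that
$$\Prob(|qP|\le\delta)\le\exp(-c'/\theta),\qquad c':=\frac{c(\tau')\,w}{8K}.$$
The constant $c'$ depends only on $w$.

Now cover $W$ by $N$ sets of diameter at most $\delta$. In each set which meets $W$
choose a point $q\in W$, and add the corresponding probabilities. This gives
$\frac12\le N\exp(-c'/\theta)$, that is,
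$$c'\le\theta\log(2N)=\delta .$$
For $\delta<c'$ this is the desired contradiction.
\end{proof}

\section{Ultralimits}\label{sec:limits}

For ultralimits and for $\CAT(\ka)$ spaces we follow \cite{BH}. We fix a
nonprincipal ultrafilter $\omega$. The following is part of
\cite[Theorem 1.2]{X}.

\begin{theorem}[Xu]\label{thm:xu}
Let $Z$ be a geodesic Ptolemy space. Suppose that for all $x,y\in Z$ the diameter
of the set
$$L_t(x,y)=B\big(x,\tfrac12|xy|+t\big)\cap B\big(y,\tfrac12|xy|+t\big)$$
tends to $0$ as $t\downarrow0$. Then $Z$ is $\CAT(0)$.
\end{theorem}

\begin{proposition}\label{prop:limit}
Let $(X_n,o_n)$ be pointed geodesic spaces such that $B_n=B(o_n,10)$ satisfies
$\PT(\ka_n,\eta_n)$. Assume one of the following.

(a) There are $\delta_n\to0$ such that $N_n=N(B_n,\delta_n)$ is finite and
$$(\ka_n+\sqrt{\eta_n})\log(2N_n)\to0 .$$

(b) $\ka_n\to0$, $\eta_n=0$, $B_n$ is compact, and every pair of points in $B_n$ is
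a limit of pairs joined by only one geodesic.

\noindent Then the ball $Z=B(o,1)$ in $(Y,o)=\lim_\omega(X_n,o_n)$ contains every
geodesic between two of its points, and $Z$ is $\CAT(0)$.
\end{proposition}

\begin{proof}
The space $Y$ is geodesic. In both cases $\ka_n,\eta_n\to0$, so $B(o,2)$ is
Ptolemy. A point $z$ on a geodesic between distinct points $x,y\in Z$ lies in
$B(o,2)$, and
$$|oz|\,|xy|\le|ox|\,|zy|+|oy|\,|zx|\le|xy| .$$
Thus $z\in Z$, and $Z$ is a geodesic Ptolemy space.

Represent $x\neq y$ in $Z$ by sequences $x_n,y_n$. In case (b) choose them so that
$x_n$ and $y_n$ are joined by only one geodesic. For $\omega$-almost all $n$ we have
$B(x_n,3|x_ny_n|)\subset B_n$. Fix $w\in(0,1]$ and let $\delta$ be as in Proposition
\ref{prop:thin}. The factors $2/|x_ny_n|$ have a finite positive $\omega$-limit.
Hence that proposition applies, for $\omega$-almost all $n$, to $X_n$ rescaled by
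this factor. In the limit we see that $L_t(x,y)$ has diameter at most $2w|xy|$
whenever $t<\delta|xy|/2$. As $w$ was arbitrary, Theorem \ref{thm:xu} applies.
\end{proof}

\section{Angles}\label{sec:angles}

We begin with a standard property of convex functions.

\begin{lemma}\label{lem:slope}
Let $c,c'$ be unit speed geodesics in a $\CAT(0)$ space which start at $o$ and
enclose the angle $\alpha$. Let $f$ be convex and $1$-Lipschitz with $f(c(t))=-t$.
Then $f(c'(t))\ge-t\cos\alpha$.
\end{lemma}

\begin{proof}
Let $k=\lim_{t\to0}f(c'(t))/t$. By convexity $f(c'(t))\ge kt$. Fix $h>0$ and let $z$
be the midpoint of $c(t)$ and $c'(ht)$. Comparison gives
$$4|oz|^2\le2t^2+2h^2t^2-|c(t)\,c'(ht)|^2\le t^2(1+h^2+2h\cos\alpha).$$
Moreover $-2|oz|\le2f(z)\le-t+f(c'(ht))$. Dividing by $t$ and letting $t\to0$, we
find $1-hk\le\sqrt{1+h^2+2h\cos\alpha}$. For $h\to0$ this yields
$k\ge-\cos\alpha$.
\end{proof}

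The next proof differentiates the Ptolemy inequality at a pair of nearby points.
Related computations for $\ka\le0$ appear in \cite[Section 3]{X}.

\begin{proposition}\label{prop:angles}
Let $X$ be a geodesic $\PT_\ka$ space with $\ka>0$. Suppose that for each $o\in X$
there are positive numbers $\la_n\to0$ such that the closed unit ball $Z$ around the
base point of $\lim_\omega(\la_n^{-1}X,o)$ has the two properties in the conclusion
of Proposition \ref{prop:limit}. Then $X$ is $\CAT(\ka)$.
\end{proposition}

\begin{proof}
We scale so that $\ka=1$ and write $\si=\si_1$. Fix $o$. For $p\in X$ with
$0<|op|<\pi$ choose a geodesic from $o$ to $p$. It defines a unit speed geodesic
$c_p:[0,1]\to Z$. For $z=(z_n)\in Z$ put
$$f_p(z)=\lim\nolimits_\omega\frac{|pz_n|-|po|}{\la_n},$$
where the distances on the right are those of $X$. The function $f_p$ is
$1$-Lipschitz, and $f_p(c_p(t))=-t$.

It is also convex. Indeed, let $z\ne z'$ be in $Z$, and let $m_n$ be a midpoint of
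$z_n$ and $z_n'$. Then $(m_n)$ represents the unique midpoint $m$ of $z$ and $z'$.
Inequality (\ref{eq:pt}) with diagonals $pm_n$ and $z_nz_n'$ gives
$$2\cos(|z_nz_n'|/4)\,\si(|pm_n|)\le\si(|pz_n|)+\si(|pz_n'|).$$
The cosine is $1-O(\la_n^2)$, and $\si'(|op|)>0$. The terms of first order in
$\la_n$ therefore give $2f_p(m)\le f_p(z)+f_p(z')$.

Now let $p,q\ne o$ be such that the triangle $opq$ has perimeter less than $2\pi$.
Let $\alpha$ be the angle between $c_p$ and $c_q$. Put $a=|op|$, $b=|oq|$ and
$$A=\si'(a)\si(b)>0,\qquad B=\si(a)\si'(b)>0 .$$
For $z,z'\in Z$ and $\omega$-almost all $n$, inequality (\ref{eq:pt}) gives
$$\si(|pz_n'|)\si(|qz_n|)\le\si(|pz_n|)\si(|qz_n'|)+\si(|pq|)\si(|z_nz_n'|).$$
To first order in $\la_n$ this says
$$A\big(f_p(z')-f_p(z)\big)+B\big(f_q(z)-f_q(z')\big)\le\si(|pq|)\,|zz'| .$$
Take $z=c_p(At)$ and $z'=c_q(Bt)$, and put $Q=A^2+B^2-2AB\cos\alpha$. By Lemma
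\ref{lem:slope} the left side is at least $tQ$. Since $Z$ is $\CAT(0)$, we have
$|zz'|/t\to\sqrt Q$ as $t\to0$. Hence $Q\le\si(|pq|)^2$. Using
$$A^2+B^2=2-2\cos a\cos b,\qquad AB=\sin a\sin b,\qquad\si(r)^2=2-2\cos r,$$
we can rewrite this as
\begin{equation}\label{eq:cos}
\cos|pq|\le\cos a\cos b+\sin a\sin b\cos\alpha .
\end{equation}

Finally consider a geodesic triangle $pxy$ of perimeter less than $2\pi$, and an
interior point $o\ne p$ of its side $xy$. Use the two parts of this side to define
$c_x$ and $c_y$. They enclose the angle $\pi$. So the angles $\alpha_x,\alpha_y$ which
they form with $c_p$ satisfy $\alpha_x+\alpha_y\ge\pi$, that is,
$\cos\alpha_x+\cos\alpha_y\le0$. The triangles $opx$ and $opy$ have perimeter less
than $2\pi$. Applying (\ref{eq:cos}) to both, we obtain
$$\sin|oy|\,\cos|px|+\sin|ox|\,\cos|py|\le\sin|xy|\,\cos|op| .$$
In the spherical comparison triangle this is an equality. Thus $|op|$ is at most the
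corresponding comparison distance. By \cite[Proposition II.1.7]{BH}, $X$ is
$\CAT(1)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:sphere} and Corollaries
\ref{cor:char}, \ref{cor:cones}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that for some $\ep>0$ there are counterexamples $(X_n,o_n)$ with
$\delta=1/n$. They satisfy assumption (a) of Proposition \ref{prop:limit}. The
offending triangles, with sides parameterized on $[0,1]$, converge to a geodesic
triangle in the $\CAT(0)$ space $Z$. The distance of two comparison points depends
continuously on their parameters and on the side lengths. Hence the limit triangle
violates the $\CAT(0)$ inequality by at least $\ep$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Fix $o\in X$ and its neighborhood $U$. For $\la_n\to0$ the space $X_n=\la_n^{-1}X$
satisfies $\PT(\ka\la_n^2,0)$. For large $n$ its ball $B_n$ of radius $10$ around $o$
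lies in $U$. By Proposition \ref{prop:angles} it suffices to choose $\la_n$ so that
Proposition \ref{prop:limit} applies. In case (b) every sequence will do.

In case (a) choose $r_n\to0$ such that
$$t_n:=r_n^2\log\big(2N(U,r_n)\big)\to0 .$$
Put $\delta_n=t_n^{1/4}$ and $\la_n=r_n/\delta_n$. Then $\delta_n\to0$, and
$\la_n^2\le\sqrt{t_n}/\log2\to0$. For large $n$ the covering number
$N_n=N(B_n,\delta_n)$, taken in $X_n$, is at most $N(U,r_n)$. Consequently
$$\ka\la_n^2\log(2N_n)\le\ka\sqrt{t_n}\to0,$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
The conditions are sufficient by Theorem \ref{thm:sphere}(b). Conversely, in a
$\CAT(\ka)$ space geodesics shorter than $D_\ka$ are unique. A quadrilateral of
perimeter less than $2D_\ka$ has a counterpart in the sphere of curvature $\ka$ with
the same sides and with diagonals at least as long \cite[II.1.10--1.11]{BH}. On the
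sphere $\si_\ka$ is the length of the Euclidean chord, and it increases on
$[0,D_\ka]$. So $\PT_\ka$ follows from the Ptolemy inequality in $\mathbb R^3$;
compare \cite[Proposition 3.1]{MS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cones}]
Let $R_n\to\infty$, $o_n\in X$ and $X_n=R_n^{-1}X$. We may replace $R_n$ by any fixed
multiple. It is therefore enough to verify assumption (a) of Proposition
\ref{prop:limit}, with $\ka_n=0$.

In case (1) let the translates of $B(o,\rho/2)$ cover $X$. Only finitely many of them
meet a given ball. Thus $N_n$ is finite for $\delta_n=\rho/R_n$, and we can take
$\eta_n=0$.

In case (2) let the map change distances by at most $A$. In a ball of radius $10R_n$
in $X$ it changes a product of two distances by at most $40AR_n+A^2$. After rescaling
we can thus take $\eta_n=O(1/R_n)$. For $\delta_n=\rho/R_n$ we have
$\log(2N_n)=o(\sqrt{R_n})$, and so $\sqrt{\eta_n}\log(2N_n)\to0$.
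\end{proof}

The examples of \cite{FLS} show that the finiteness of $N$ cannot be omitted from
Theorem \ref{thm:main}, even for $\ka=\eta=0$. We do not know whether the bound on its
size is needed.

\medskip
{\bf Open Question}: Does Theorem \ref{thm:main} hold if one only assumes that
$N<\infty$ and $\ka+\eta\le\delta$? By Proposition \ref{prop:angles}, a positive answer
would imply that all locally compact geodesic $\PT_\ka$ spaces are $\CAT(\ka)$.

\end{document}
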